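# Order of the Transition to Synchrony in a Three-Dimensional Swarming Model with Helical Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the nonlinear theory of the onset of collective motion for noisy, globally coupled particles with helical trajectories. So far only the linear stability of the incoherent state was known for this model. For arbitrary distributions of frequencies and rotation axes, we prove that no stationary synchronized state of any amplitude exists below an explicit coupling strength. Without net chirality this coupling is the stability threshold, and the transition is always continuous with exponent 1/2, even for bimodal frequencies. With net chirality the transition can be discontinuous despite the noise. For centered Lorentzian frequencies, incoherence attracts all initial conditions up to 15/16 of the threshold, and up to the threshold itself if the disorder is weak.

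## I. Introduction

Many microswimmers move along helices, because their velocity precesses about an axis. Adding this precession to a Vicsek-type alignment rule [1] with global coupling gives a three-dimensional version of the Kuramoto model. Without noise, its order parameter jumps to a finite value at arbitrarily weak attraction [2].

Noise moves the transition to a finite coupling. Ritort [3] found the threshold for special distributions in an equivalent system of random tops. Zheng, Toenjes and Pikovsky [4] derived the dispersion relation for general distributions of frequencies and axes. They saw only continuous transitions in simulations, and left the type and the exponents of the transition as an open problem.

Nonlinear results with noise are available when the rotations are absent or identical. Frouvelle and Liu [5] determined the global dynamics in that case. Majumder and Gupta [6] recently gave a center manifold analysis in any dimension, excluding quenched disorder. On the circle, quenched disorder can change the order of the transition: a symmetric bimodal frequency distribution makes the stationary bifurcation subcritical [7,8]. Global stability on the circle has been obtained by an energy method [9], which relies on the decoupling of positive and negative Fourier modes. There is no such decoupling on the sphere.

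In this paper we treat noise and quenched disorder together, beyond linear order. The main result is a bound on the stationary response that holds at all amplitudes and for all distributions (Sec. IV). It implies that the subcritical scenario of the circle cannot occur in an achiral three-dimensional swarm. We then prove global stability for Lorentzian frequencies (Sec. V) and construct a chiral swarm with a discontinuous transition (Sec. VI).

## II. Model formulation

### A. Langevin and Fokker-Planck equations

The unit velocities obey the Stratonovich equations of Ref. [4],

$$\dot{\boldsymbol\sigma}_i=(\omega_i\mathbf n_i+K\boldsymbol\sigma_i\times\boldsymbol\rho+\boldsymbol\xi_i)\times\boldsymbol\sigma_i .$$

Here $\boldsymbol\rho$ is the mean velocity, $K>0$, and the white noise $\boldsymbol\xi_i$ has intensity $2D$. Frequencies $\omega$ and unit axes $\mathbf n$ are fixed and independent, with arbitrary probability distributions $g$ and $G$. We choose the time unit so that $D=1$.

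Let $\mathbb E$ be the average over $g$ and $G$. Let $\langle\cdot\rangle$ be the uniform average over the sphere and $\|\cdot\|$ the corresponding $L^2$ norm. In the thermodynamic limit, the densities $f=1+u$ with $\langle u\rangle=0$ satisfy

$$\partial_tf+\nabla\cdot(f\mathbf a)=\Delta f,\qquad \mathbf a=A\boldsymbol\sigma+\mathbf h-(\mathbf h\cdot\boldsymbol\sigma)\boldsymbol\sigma .\tag{1}$$

Here $A=\omega\,\mathbf n\times$, $\mathbf h=K\boldsymbol\rho$, $\boldsymbol\rho=\mathbb E\,\mathbf r$ and $\mathbf r=\langle\boldsymbol\sigma f\rangle$. We write $H=|\mathbf h|^2$ and assume that $\mathbb E\|u\|^2$ is initially finite.

Let $Q$ and $T$ be the traceless second and third moments of $f$, and let $\mathbf v\odot\mathbf w$ be the symmetric traceless part of $\mathbf v\mathbf w^T$. Equation (1) gives

$$(\partial_t+2-A)\mathbf r=\tfrac23\mathbf h-Q\mathbf h,\qquad(\partial_t+6-\operatorname{ad}A)Q=\tfrac65\,\mathbf h\odot\mathbf r-2T\mathbf h,\tag{2}$$

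where $(\operatorname{ad}A)Q=AQ-QA$. The spherical harmonics of degree one and two contribute $3r^2$ and $\frac{15}2|Q|^2$ to $\|u\|^2$, with $|Q|^2=\operatorname{tr}Q^2$. Every symmetric traceless matrix satisfies $|Q\mathbf v|^2\le\frac23|Q|^2|\mathbf v|^2$.

### B. Balance equations

The drift is a conformal vector field: the symmetric part of $\nabla\mathbf a$ is $-(\mathbf h\cdot\boldsymbol\sigma)$ times the metric. Integration by parts therefore gives, for any function $\phi$,

$$\langle\mathbf a\cdot\nabla\phi\rangle=2\langle\phi\,\mathbf h\cdot\boldsymbol\sigma\rangle,\qquad
\langle\Delta\phi\;\mathbf a\cdot\nabla\phi\rangle=-\big\langle\nabla_ia_j\big(\nabla_i\phi\nabla_j\phi-\tfrac12\delta_{ij}|\nabla\phi|^2\big)\big\rangle=0 .\tag{3}$$

Multiplying Eq. (1) by $(-\Delta)^{-1}u$ and by $\ln f$, we obtain

$$\tfrac12\tfrac{d}{dt}\langle u(-\Delta)^{-1}u\rangle=\mathbf h\cdot\mathbf r-\|u\|^2,\tag{4}$$

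$$\tfrac{d}{dt}\langle f\ln f\rangle=2\,\mathbf h\cdot\mathbf r-I,\qquad I=\langle|\nabla f|^2/f\rangle .\tag{5}$$

For $\omega=0$, Eq. (4) is the conservation relation found in Ref. [5]. The rotation drops out of both relations. Since $\mathbb E\|u\|^2\ge3\rho^2$, they give stability for $K<3$, but they do not show the stabilizing effect of the disorder.

## III. Linear threshold

The dispersion relation of Ref. [4] can be written as

$$\det[K\chi(s)-1]=0,\qquad\chi(s)=\tfrac23\,\mathbb E\,(s+2-A)^{-1}.\tag{6}$$

Let $q_*\ge1/3$ be the largest eigenvalue of $W=\mathbb E\,\mathbf n\mathbf n^T$. We define

$$x=\omega^2,\qquad y=\frac{x}{4+x},\qquad\mu=1-\mathbb E\,y,\qquad K_*=\frac{3}{q_*+(1-q_*)\mu}\in[3,9).\tag{7}$$

The following observation is used twice. For a unit vector $\mathbf e$ put $\bar q=\mathbf e\cdot W\mathbf e$. Since $\operatorname{tr}W=1$, we have $q_*\ge\max\{\bar q,(1-\bar q)/2\}$. This maximum is piecewise linear, with its only corner at $\bar q=1/3$. Hence, for any affine function $L$,

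$$L(0)<1-\tfrac y2,\quad L(\tfrac13)<1-\tfrac{2y}3,\quad L(1)<1\quad\Longrightarrow\quad L(\bar q)<1-y+yq_* .\tag{8}$$

The frequency average of the last expression is $3/K_*$.

We call the swarm *achiral* if $g$ is even or $\mathbb E\,\mathbf n=0$. This includes isotropic axes with any $g$. Then $\chi$ is a linear combination of $1$ and $W$, and each eigenvalue $q$ of $W$ gives an eigenvalue

$$\chi_q(s)=\frac23\,\mathbb E\left[\frac q{s+2}+\frac{(1-q)(s+2)}{(s+2)^2+\omega^2}\right].$$

Put $\ell(\Omega)=4/(4+\Omega^2)$. Then $3\operatorname{Re}\chi_q(i\Omega)=\mathbb E\,L(q)$, where

$$L(q)=q\,\ell(\Omega)+\tfrac12(1-q)[\ell(\Omega-\omega)+\ell(\Omega+\omega)].$$

Let $\Omega\ne0$. The third condition in (8) is clear. The first holds because one of $|\Omega\pm\omega|$ exceeds $|\omega|$. For the second, set $X=\Omega^2/4$, $Y=\omega^2/4$ and $d=1+X-Y$. Then

$$3-2y-3L(\tfrac13)=\frac{X\,[3d^2+Y(d-1)^2+3Y]}{(1+X)(1+Y)(d^2+4Y)}>0 .$$

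Thus $\operatorname{Re}\chi_q(i\Omega)\le1/K_*$, with equality only for $\Omega=0$ and $q=q_*$. By the maximum principle, Eq. (6) has no root with $\operatorname{Re}s\ge0$ when $K<K_*$, and only the root $s=0$ when $K=K_*$. This root crosses the axis transversally, because

$$\tau=-\chi_{q_*}'(0)=\frac23\,\mathbb E\left[\frac{q_*}4+(1-q_*)\frac{4-x}{(4+x)^2}\right]\ge\frac23\left[\frac1{12}-\frac1{48}\right]>0 .\tag{9}$$

An achiral swarm therefore first loses stability at $K_c=K_*$, through a non-oscillating mode.

## IV. Nonlinear analysis of the transition

### A. A variational bound on the stationary response

Consider the stationary density in a constant field $\mathbf h=\sqrt H\,\mathbf e$ with $H>0$. We define

$$F=3\,\mathbf h\cdot\mathbf r/H,\qquad q=(\mathbf n\cdot\mathbf e)^2 .$$

Our aim is to prove that for every $\omega$, $H$ and $\mathbf e$, the average over the axes satisfies

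$$\mathbb E_G\,F<1-y+yq_* .\tag{10}$$

The stationary density carries a current, and we have no closed form for it. We use instead a variational bound, of the type known for convection-diffusion problems [10].

For a test function $\phi$, put $\Phi=\mathbf h\cdot\boldsymbol\sigma+\Delta\phi+\mathbf a\cdot\nabla\phi$. Stationarity gives $\langle u\Phi\rangle=\mathbf h\cdot\mathbf r-\langle\mathbf a\cdot\nabla\phi\rangle$, and Eq. (4) gives $\|u\|^2=\mathbf h\cdot\mathbf r$. We expand $\operatorname{Var}(\Phi-u)\ge0$, where the variance refers to the uniform measure, and use (3). The result is

$$\mathbf h\cdot\mathbf r\le\|\Delta\phi\|^2+\operatorname{Var}(\mathbf h\cdot\boldsymbol\sigma+\mathbf a\cdot\nabla\phi).\tag{11}$$

Choose coordinates with $\mathbf n=(0,0,1)$ and $\mathbf e=(e_1,0,e_3)$, so that $q=e_3^2$. We take

$$\phi=-\beta\sqrt H\,e_1\sigma_2-H\,\boldsymbol\sigma\cdot N\boldsymbol\sigma,\qquad\boldsymbol\sigma\cdot N\boldsymbol\sigma=\nu_0(\sigma_3^2-\tfrac13)+2\nu_1\sigma_1\sigma_3 ,$$

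with $N$ symmetric and traceless. Then $|N|^2=\frac23\nu_0^2+2\nu_1^2$ and $\|\Delta\phi\|^2=\frac43H\beta^2e_1^2+\frac{24}5H^2|N|^2$.

Put $k=1-\beta\omega$ and $\mathbf k=(ke_1,0,e_3)$. The harmonics of degree one, two and three contribute to the variance in (11), respectively,

$$\frac H3\Big|\mathbf k-\frac65HN\mathbf e\Big|^2,\qquad\frac{H^2}{15}\Big[\beta^2e_1^4+(\beta e_1e_3+2\omega\nu_1)^2\Big],\qquad H^3\Big[\frac8{105}|N|^2+\frac{16}{175}|N\mathbf e|^2\Big].$$

We now set

$$m=4+\frac H5,\qquad\Gamma=1+\frac{2H}{21},\qquad\beta=\frac{\omega}{m+x},\qquad\text{so that}\quad k=\frac m{m+x}=k^2+m\beta^2 .$$

Adding the contributions and using $|N\mathbf e|^2\le\frac23|N|^2$ gives

$$F\le q+(1-q)k+\frac{4H}5\Big[12\Gamma\nu_0^2-\big(2q-k(1-q)\big)\nu_0+(36\Gamma+x)\nu_1^2-2(1+2k)e_1e_3\nu_1\Big].$$

Minimizing over $\nu_0$ and $\nu_1$, we find

$$F\le q+(1-q)k-\frac H{60\Gamma}\Big[4q+k^2(1-q)-\big((2+k)^2-\Lambda\big)q(1-q)\Big],\qquad\Lambda=\frac{48\Gamma(1+2k)^2}{36\Gamma+x}.$$

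Finally we use $9q(1-q)\le4q+(1-q)$ and introduce $\delta=\frac19\max\{0,(2+k)^2-\Lambda\}<1$. This yields an affine bound,

$$F\le L(q):=q+(1-q)k-\frac H{60\Gamma}\Big[4(1-\delta)q+(k^2-\delta)(1-q)\Big].\tag{12}$$

### B. Absence of stationary synchrony below the threshold

Let $\kappa=3/(1-2y/3)\in[3,9)$. We treat large and moderate fields separately.

*Large fields.* Put $r_e=\mathbf e\cdot\mathbf r$. Since $2r_e=\langle\nabla(\mathbf e\cdot\boldsymbol\sigma)\cdot\nabla f\rangle$, the Cauchy-Schwarz inequality gives $4r_e^2\le I(1-r_e^2)$. By Eq. (5), $I=2\sqrt H\,r_e$, and so $2r_e\le\sqrt H(1-r_e^2)$.

If $F\ge3/\kappa$, then $r_e\ge\sqrt H/\kappa$, and the last inequality forces

$$H\le\kappa(\kappa-2).\tag{13}$$

For all larger fields we therefore have $F<1-2y/3$, which implies (10).

*Moderate fields.* Assume (13). Since $4+x=8\kappa/(9-\kappa)$, it follows that $H\le\frac{49}{32}(4+x)$. We also note that

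$$k-(1-y)=\frac{Hy}{5(m+x)} .$$

We verify the three conditions (8) for the function (12).

(i) The inequality $L(1)<1$ follows from $\delta<1$.

(ii) At $q=0$ we have $k-(1-y)\le\frac{49}{209}y$ and $H/(60\Gamma)<\frac7{40}$. Moreover,

$$\delta-k^2<\tfrac19(2+k)^2-k^2=\tfrac49(1-k)(1+2k)\le\tfrac43y .$$

Hence $L(0)<1-y+(\frac{49}{209}+\frac7{30})y\le1-y/2$.

(iii) At $q=1/3$,

$$L(\tfrac13)-\Big(1-\frac{2y}3\Big)=\frac H{60\Gamma}\left[\frac{8\Gamma y}{m+x}-\frac{4+2k^2}3+2\delta\right].\tag{14}$$

If $\delta=0$, the bracket is negative provided that $6\Gamma y<m+x$. This holds because

$$6\Gamma y-\tfrac H5\le6y+\tfrac{13}{35}Hy\le6y+\tfrac35x<4+x .$$

If $\delta>0$, the bracket is negative exactly when

$$S:=\frac{x^2}\Gamma+\frac{24(3m+x)^2}{36\Gamma+x}-18x-\frac{18}5Hy>0 .$$

The first term is at least $10x-25\Gamma$. The second is at least $16(3m+x)-\frac83(36\Gamma+x)$. Therefore

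$$S\ge71+\tfrac{16}3x-H\big(\tfrac{18}5y+2\big).$$

In terms of $\kappa$, we have $71+\frac{16}3x=7+384/(9-\kappa)$. By (13),

$$H\big(\tfrac{18}5y+2\big)\le\tfrac15(\kappa-2)(37\kappa-81)\le\tfrac{36}5(\kappa-2)^2 .$$

Since $\frac{36}5(\kappa-2)^2(9-\kappa)\le\frac{36}5\cdot\frac{1372}{27}<384$, we obtain $S>7$.

This completes the proof of (10). Averaging over the frequencies gives our main result:

$$\boxed{\ \mathbb E\,\mathbf h\cdot\mathbf r<|\mathbf h|^2/K_*\quad\text{for all }\mathbf h\ne0\text{ and all }g,\,G.\ }\tag{15}$$

A self-consistent state has $\mathbb E\,\mathbf h\cdot\mathbf r=|\mathbf h|^2/K$. Thus, *for $K\le K_*$ the uniform density is the only stationary state.* The response is continuous in $\mathbf h$, and $|\mathbf h|\le K$. By compactness, (15) also shows that the order parameters of all stationary states tend to zero as $K\downarrow K_*$.

### C. Amplitude equation and critical exponent

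We use the center manifold theorem [11,12]. It provides a locally attracting invariant manifold for a smooth semiflow whose linearization has a finite-dimensional neutral subspace and decays exponentially on a complement.

These hypotheses hold at the first instability, in the norm $(\mathbb E\|u\|^2)^{1/2}$. Rotations commute with $\Delta$, so the uncoupled semigroup decays as $e^{-2t}$ and gains one derivative at the integrable cost $t^{-1/2}$, uniformly in $\omega$. The quadratic nonlinearity loses one derivative. The linear coupling has rank three and adds only the roots of (6) to the spectrum in $\operatorname{Re}s>-2$.

To find the reduced equation we solve the first of Eqs. (2) for $\mathbf r$ and average:

$$[K^{-1}-\chi(\partial_t)]\,\mathbf h=-\mathbb E\,(\partial_t+2-A)^{-1}Q\mathbf h .\tag{16}$$

Let $\mathbf h=B\mathbf e$ to leading order, with $W\mathbf e=q_*\mathbf e$. The moment $T$ is of third order in $B$. With $R=(2-A)^{-1}$ and $\mathbf v=R\mathbf e$, the second of Eqs. (2) gives $Q=\frac45B^2(6-\operatorname{ad}A)^{-1}(\mathbf e\odot\mathbf v)$ to leading order. Projecting (16) on $\mathbf e$, we obtain

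$$\tau\dot B=(K_c^{-1}-K^{-1})B-(\mathbb E\,\mathcal C)B^3+\dots,\qquad\mathcal C=\tfrac45\,\mathbf e\cdot R\,\big[(6-\operatorname{ad}A)^{-1}(\mathbf e\odot\mathbf v)\big]\mathbf e .\tag{17}$$

The eigenvalues of $\operatorname{ad}A$ are $0,\pm i\omega,\pm2i\omega$. With $z=2/(2-i\omega)$, their contributions are

$$\mathcal C(q,\omega)=\frac1{45}\Big(q-\frac{1-q}2\operatorname{Re}z\Big)^2+\frac{q(1-q)}{10}\operatorname{Re}\frac{(1+z)^2}{6-i\omega}+\frac{(1-q)^2}{20}\operatorname{Re}\frac{z^2}{3-i\omega}.\tag{18}$$

Individual particles can contribute with either sign. For axes perpendicular to the field,

$$\mathcal C(0,\omega)=\frac{144-59x}{45(4+x)^2(9+x)},\tag{19}$$

which is negative for fast rotation. This is the mechanism behind the subcritical bifurcation on the circle.

The average is nevertheless positive. The same expansion gives $F=1-y+yq-3\mathcal CH+O(H^2)$. The estimates in (i) and (iii) remain strict at $H=0$. Hence $[L(q)-(1-y+yq)]/H$ has a negative limit as $H\to0$, both at $q=1/3$ and at $q=1$. Being affine in $q$, it also has a negative limit at $q_*$. By (12),

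$$\mathbb E_G\,\mathcal C>0\qquad\text{for every }\omega .\tag{20}$$

If $q_*$ is degenerate, Eq. (17) is the radial component of the reduced flow, and (20) holds in every critical direction. All small nonzero solutions on the center manifold then approach a shell whose inner and outer radii are of order $(K-K_*)^{1/2}$.

Thus, *every achiral swarm has a continuous transition at $K_*$ with exponent 1/2.* If $q_*$ is simple, or if $G$ is isotropic, the attracting states are stationary and

$$\rho^2\simeq\frac{K-K_*}{K_*^4\;\mathbb E\,\mathcal C}.\tag{21}$$

## V. Synchronization in the presence of Lorentzian frequencies

### A. Amplitude for uniformly distributed axes

Let $g(\omega)=\gamma/[\pi(\omega^2+\gamma^2)]$, so that $\mu=2/(2+\gamma)$. For isotropic axes, the case simulated in Fig. 1 of Ref. [4], averaging (18) by residues gives

$$K_*=\frac9{1+2\mu},\qquad\mathbb E\,\mathcal C=\frac{3-\mu+\mu^2}{675}+\frac{(1+\mu)^2}{75(6+\gamma)}+\frac{2\mu^2}{75(3+\gamma)} .$$

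At $\gamma=0$, Eq. (21) becomes $\rho^2\simeq\frac59(K-3)$, in agreement with the exact von Mises-Fisher solution.

### B. Global stability of incoherence

We now allow any $G$ and any time-dependent solution. The task is to show that frequency disorder increases the dissipation $\mathbb E\|u\|^2$ in Eq. (4).

A bar over $\mathbf r$, $Q$ or $p$ denotes the frequency average at fixed $\mathbf n$. Subscripts $\parallel$ and $\perp$ refer to $\mathbf n$. We identify the perpendicular plane with $\mathbb C$, so that $A$ acts on it as $i\omega$.

Fix a time $t_1$. Let $\mathbf b=K_*\boldsymbol\rho$ on $[0,t_1]$ and $\mathbf b=0$ elsewhere. We define

$$p_\pm(t)=\frac{i\omega\pm\gamma}{2+\gamma}\int_{\pm t'>0}e^{-2|t'|+i\omega t'}\,b_\perp(t-t')\,dt',\qquad p=p_++p_- .$$

Differentiation gives $(\partial_t-2-i\omega)p=2(1-\mu)b_\perp-4p_+$.

As functions of $\omega$, the two integrals belong to the Hardy spaces of the upper and lower half-planes. Each prefactor cancels the pole of $g$ in the corresponding half-plane. Closing the contour shows that $p_+$, $p_-$ and $p_-^*p_+$ have zero frequency average. Plancherel's theorem gives

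$$\overline{|p_\pm|^2}=\mu(1-\mu)\int_{\pm t'>0}e^{-4|t'|}|b_\perp(t-t')|^2dt' .\tag{22}$$

Below, integrals run over $[0,t_1]$, and $O(1)$ denotes terms bounded independently of $t_1$. We integrate $\frac d{dt}(\mathbf p\cdot\mathbf r)$ using (2), and apply Young's inequality:

$$\begin{aligned}\int\mathbb E\,2(1-\mu)\mathbf b_\perp\cdot\bar{\mathbf r}&=\int\mathbb E\big[4\mathbf p_+\cdot(\mathbf r-\bar{\mathbf r})+\mathbf p\cdot(Q-\bar Q)\mathbf h\big]+O(1)\\&\le\int\mathbb E\Big[3|\mathbf r-\bar{\mathbf r}|^2+\tfrac{15}2|Q-\bar Q|^2+\tfrac43|p_+|^2+\tfrac1{45}H|p|^2\Big]+O(1).\end{aligned}\tag{23}$$

The first two terms on the last line are parts of $\mathbb E\|u\|^2$. To bound the other two, let $\zeta=q_*\rho^2-\boldsymbol\rho\cdot W\boldsymbol\rho\ge0$, so that $\mathbb E|b_\perp|^2=K_*^2[(1-q_*)\rho^2+\zeta]$. Equation (22), the bound $\rho\le1$ and the Cauchy-Schwarz inequality in time give

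$$\int\mathbb E|p_+|^2\le\frac{\mu(1-\mu)}4\int\mathbb E|b_\perp|^2,\qquad\int H\,\mathbb E|p|^2\le\frac{\mu(1-\mu)}2K^2K_*^2\int\big[(1-q_*)\rho^4+\zeta\big].\tag{24}$$

The rest of $\mathbb E\|u\|^2$ is at least $3\mathbb E|\bar{\mathbf r}|^2+\|\mathbb Ef\|^2-1-3\rho^2$. For $\rho\ge1/3$, we test the nonnegative density $\mathbb Ef$ against $(\boldsymbol\sigma\cdot\boldsymbol\rho/\rho+2-3\rho)_+$. The Cauchy-Schwarz inequality then gives $\|\mathbb Ef\|^2\ge8/[9(1-\rho)]$. Hence, for all $\rho$,

$$\|\mathbb Ef\|^2-1-3\rho^2\ge J(\rho):=\frac{(3\rho-1)_+^3}{9(1-\rho)} .\tag{25}$$

For the mean first moment we complete the square:

$$3|\bar{\mathbf r}|^2+2(1-\mu)\mathbf b_\perp\cdot\bar{\mathbf r}\ge2\,\mathbf b\cdot\bar{\mathbf r}-\tfrac13\big(b_\parallel^2+\mu^2|b_\perp|^2\big).$$

We insert these estimates in the time integral of (4), and use

$$\mathbb E\,\mathbf b\cdot\bar{\mathbf r}=K_*\rho^2,\qquad\tfrac13\mathbb E\big(b_\parallel^2+\mu|b_\perp|^2\big)=K_*\rho^2-\tfrac13(1-\mu)K_*^2\zeta .$$

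The total coefficient of $\zeta$ is $\frac13(1-\mu)K_*^2(1-\mu K^2/30)$. For $K\le K_*$ it is nonnegative, because $\mu K_*^2\le81\mu/(1+2\mu)^2\le81/8$. Dropping this term leaves

$$\int_0^{t_1}\Big[(K_*-K)\rho^2+J(\rho)-\Theta\rho^4\Big]dt\le O(1),\tag{26}$$

$$\Theta=\frac{(1-q_*)\mu(1-\mu)K^2K_*^2}{90}\le\frac{K^2(K_*-3)(9-K_*)}{180}.$$

The last bound uses $(1-q_*)(1-\mu)=1-3/K_*$ and $1+2\mu\le9/K_*$.

Let $K\le\frac{15}{16}K_*$. On $[3,9]$ we have $K_*^2(K_*-3)(9-K_*)<393$ and $K_*(K_*-3)(9-K_*)<57.1$. Therefore $\Theta<2$ and $\frac29\Theta<K_*/16$. For $\rho\ge1/3$ we also have

$$J(\rho)\ge\tfrac34\rho^2(3\rho-1)^3\ge2\rho^2\big(\rho^2-\tfrac29\big).$$

The first step uses $\rho^2(1-\rho)\le4/27$. The second is the inequality $27v^3-8v^2-16v+8>0$ for $v=3\rho-1\ge0$.

The integrand in (26) is thus at least a positive multiple of $\rho^2$, and $\int_0^\infty\rho^2dt$ is finite. By (4), the quantity $E=\mathbb E\langle u(-\Delta)^{-1}u\rangle\ge\frac32\rho^2$ obeys $\dot E\le-4E+2K\rho^2$. Hence $E\to0$.

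For weak disorder, the entropy closes the remaining gap. The logarithmic Sobolev inequality on the sphere [13] states that $I\ge4\langle f\ln f\rangle$. The Gibbs inequality gives

$$\langle f\ln f\rangle\ge3r^2-\ln\frac{\sinh3r}{3r}\ge\tfrac32r^2+\tfrac14r^4 .$$

The last step follows from the product formula for $\sinh$, with $\ln(1+v)\le v-(1-\ln2)v^2$ for $v\le1$ in the first factor and $\ln(1+v)\le v$ in the others. Averaging the two lower bounds on $\int K\rho^2$ that follow from (4) and (5), we get

$$\int K\rho^2\ge\int\mathbb E\big[3r^2+\tfrac{15}4|Q|^2+\tfrac14r^4\big]-O(1).$$

We repeat the derivation of (26) with $\frac{15}4$ in place of $\frac{15}2$. This doubles the last term in (23), and the coefficient of $\zeta$ stays nonnegative. The integrand becomes $(K_*-K)\rho^2+(\frac14-2\Theta)\rho^4$. If $K\le K_*\le10/3$, then $\Theta<0.12$. So $\int_0^\infty\rho^4dt$ is finite, and again $E\to0$.

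Thus, *for centered Lorentzian frequencies and any axis distribution, every solution converges to incoherence if $K\le\frac{15}{16}K_*$. If $K_*\le10/3$, in particular if $\gamma\le1/3$, this holds for all $K\le K_*$.*

## VI. Axially symmetric distributions of rotation axes

### A. The general case

Let $G$ be symmetric about $\hat{\mathbf z}$, and allow net chirality. The matrix $\chi(s)$ has the orthonormal eigenvectors $\hat{\mathbf z}$ and $(1,\mp i,0)/\sqrt2$.

Suppose that $\mathbb E\,n_z^2>1/3$, as for the von Mises-Fisher distributions studied in Ref. [4]. Then the mode of directed motion along $\hat{\mathbf z}$ has the threshold $K_*$, and Eqs. (9), (15) and (20) apply to it. Its bifurcation is supercritical for every $g$, and no stationary synchronized state precedes it.

A rotating mode may become unstable first. For $\mathbf e=(1,-i,0)/\sqrt2$,

$$\mathbf e^\dagger\chi(s)\mathbf e=\frac23\sum_{j=0,\pm1}w_j\,\mathbb E\frac1{s+2-ij\omega},\qquad w_{\pm1}=\frac{\mathbb E(1\pm n_z)^2}4,\quad w_0=\frac{1-\mathbb E\,n_z^2}2 .$$

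At a simple critical pair $\pm i\Omega$, we put $\mathbf h=B\mathbf e\,e^{i\Omega t}+\text{c.c.}$, $R=(2+i\Omega-A)^{-1}$ and $\mathbf v=R\mathbf e$. Now $Q$ has a constant part and a second harmonic. The resonant terms of (16) give

$$\tau\dot B=(K_c^{-1}-K^{-1})B-(\mathbb E\,\mathcal C_\Omega)|B|^2B+\dots,\qquad\tau=-\mathbf e^\dagger\chi'(i\Omega)\mathbf e,$$

$$\mathcal C_\Omega=\tfrac45\,\mathbf e^\dagger R\Big\{\big[(6+2i\Omega-\operatorname{ad}A)^{-1}(\mathbf e\odot\mathbf v)\big]\mathbf e^*+\big[(6-\operatorname{ad}A)^{-1}(\mathbf e^*\odot\mathbf v+\mathbf e\odot\mathbf v^*)\big]\mathbf e\Big\}.\tag{27}$$

The transition to center-of-mass rotation is continuous, with exponent 1/2, if $\operatorname{Re}(\mathbb E\,\mathcal C_\Omega/\tau)>0$. It is discontinuous if this number is negative.

### B. Example: a discontinuous transition

Let the axes be uniformly distributed on the cone $n_z=1/\sqrt3$. Let the frequencies be $\omega_0\pm\sqrt3$ with equal probability, where $\omega_0$ is large. Then $w_{\pm1}=(2\pm\sqrt3)/6$ and $w_0=1/3$. For the mode along $\hat{\mathbf z}$, all three weights equal $1/3$.

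For bounded $K$, the roots of (6) with $\operatorname{Re}s>-1$ stay within a bounded distance of $0$ or $\pm i\omega_0$. By Hurwitz's theorem, as $\omega_0\to\infty$ they approach the roots of

$$s+2=\tfrac29K\qquad\text{or}\qquad\lambda^2-\tfrac23wK\lambda+3=0,$$

where $\lambda=s+2\mp i\omega_0$ and $w\in\{w_1,\frac13,w_{-1}\}$.

The first equation gives an instability at $K=9$. A root of the second first reaches $\operatorname{Re}\lambda=2$ at $wK=21/4$, where the roots are $2$ and $3/2$. For large $\omega_0$, the first instability is therefore a simple Hopf bifurcation, with

$$K_c\to\frac{21}{4w_1}\approx8.44,\qquad\Omega-\omega_0\to0,\qquad\tau\to\frac{2w_1}{147}>0 .$$

In this limit $R$ vanishes except on the eigenvector of $A$ with eigenvalue $i\omega$. The two resolvents in (27) retain only the eigenvalues $2i\omega$ and $0$ of $\operatorname{ad}A$. With $z=2/(2-i\sqrt3)$, Eqs. (18) and (19) give

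$$\mathbb E\,\mathcal C_\Omega\to w_1^2\left[\frac1{10}\operatorname{Re}\frac{z^2}{3-i\sqrt3}+\frac{(\operatorname{Re}z)^2}{90}\right]=2w_1^2\,\mathcal C(0,\sqrt3)=-\frac{11\,w_1^2}{4410}<0 .$$

The bifurcation is therefore subcritical for all sufficiently large $\omega_0$. An unstable rotating state exists below $K_c$. Above $K_c$, perturbations of the critical mode grow to a size that does not vanish with $K-K_c$. Noise alone thus does not guarantee a continuous transition, and achirality cannot be dropped from the result of Sec. IV C.

## VII. Conclusion

We have determined the type and the exponent of the synchronization transition, which Ref. [4] left open. For every achiral swarm, the transition is continuous with exponent 1/2, and no stationary synchronized state exists below the threshold. The reason is geometric. Particles that rotate rapidly about axes perpendicular to the mean field favor a jump, but the swarm orders along a direction that carries at least one third of the second moment of the axes. This fraction suffices to rule out subcritical stationary states at every amplitude. For rotating modes of chiral swarms, Eq. (27) decides the order, and discontinuous transitions do occur.

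Three questions are not settled here. We have excluded time-dependent attractors between $K=3$ and $K_*$ only for centered Lorentzian frequencies, and there a gap of $K_*/16$ remains unless the disorder is weak. We have not shown that the synchronized branch is unique far above the threshold. We have also not determined the order of the rotating transition throughout the von Mises-Fisher family.

## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, and O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).

[2] S. Chandra, M. Girvan, and E. Ott, Phys. Rev. X **9**, 011002 (2019).

[3] F. Ritort, Phys. Rev. Lett. **80**, 6 (1998).

[4] C. Zheng, R. Toenjes, and A. Pikovsky, *Transition to synchrony in a three-dimensional swarming model with helical trajectories*, arXiv:2007.07612.

[5] A. Frouvelle and J.-G. Liu, SIAM J. Math. Anal. **44**, 791 (2012).

[6] R. Majumder and S. Gupta, *Synchronization with annealed disorder and higher-harmonic interactions in arbitrary dimensions: When two dimensions are special*, arXiv:2601.10646.

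[7] L. L. Bonilla, J. C. Neu, and R. Spigler, J. Stat. Phys. **67**, 313 (1992).

[8] J. D. Crawford, J. Stat. Phys. **74**, 1047 (1994).

[9] H. Dietert, J. Math. Pures Appl. **105**, 451 (2016).

[10] A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).

[11] A. Vanderbauwhede and G. Iooss, Dynamics Reported (New Series) **1**, 125 (1992).

[12] X.-Y. Chen, J. K. Hale, and B. Tan, J. Differential Equations **139**, 283 (1997).

[13] C. E. Mueller and F. B. Weissler, J. Funct. Anal. **48**, 252 (1982).
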